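# Equivariant formality of the little disks operad: an elementary proof, and a correction in even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito, Cirici and Horel state that the little $n$-disks operad is $O(n)$- and $SO(n)$-equivariantly formal over $\mathbb Q$ for all $n\ge3$. We give a short proof for odd $n$, based on classical facts about differential forms. We show that the statement is false for every even $n$, for both groups. In that case our method gives the correct rational model.

## 1. Introduction

Let $\mathcal D_n$ be the little $n$-disks operad, with $\mathcal D_n(0)$ a point. Let $\mathrm{Tree}$ be the dendroidal category, and $\eta$ the tree consisting of one edge. An operad $P$ defines a contravariant functor $P(T)=\prod_vP(\operatorname{in}v)$, where $\operatorname{in}v$ is the set of inputs of the vertex $v$ of $T$. For a closed subgroup $G\subset O(n)$, put
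$$A_G(T)=A_{pl}\big(\mathcal D_n(T)_{hG}\big).$$

Two diagrams of commutative dg algebras (cdgas) are *equivalent* if a zigzag of natural quasi-isomorphisms joins them. A diagram is *formal* if it is equivalent to its cohomology. Following [BCH], $\mathcal D_n$ is *$G$-equivariantly formal* if $A_G$ is formal on $\mathrm{Tree}$.

To record the maps to $BG$ as well, we adjoin to $\mathrm{Tree}$ an initial object $\emptyset$, treated as a tree with no vertices or edges. Call the result $\mathrm{Tree}_+$. Thus $A_G(\emptyset)=A_{pl}(BG)$.

### Results

The main theorem of [BCH] (Theorem 6.2) asserts equivariant formality for all $n\ge3$ and $G=O(n),SO(n)$. It cannot be proved as stated, because its even-dimensional half is false. We prove it in every case where it is true and disprove it in the others.

**Theorem A.** *Let $n\ge3$ be odd and $G=O(n)$ or $SO(n)$. Then $A_G$ is formal over $\mathbb Q$ on $\mathrm{Tree}_+$. In particular, $\mathcal D_n$ is $G$-equivariantly formal.*

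**Theorem B.** *Let $n\ge2$ be even and $G=O(n)$ or $SO(n)$. Then $A_G$ is not formal on $\mathrm{Tree}$. This remains so if we forget the products and use only trees without nullary vertices.*

For $n=2m$, let $R=H^*(BSO(n);\mathbb Q)=\mathbb Q[p_1,\dots,p_{m-1},e]$, where $e$ is the Euler class. Let $\omega_{ab}$ be the standard generators of $H^*(\mathcal D_n(T))$, of degree $n-1$. Put
$$\mathcal E(T)=R\otimes H^*(\mathcal D_n(T)),\qquad dR=0,\qquad d\omega_{ab}=e.$$
Let $\mathbb Z/2$ act by changing the signs of $e$ and of all the $\omega_{ab}$.

**Theorem C.** *For even $n\geq 2$, there are equivalences $A_{SO(n)}\simeq\mathcal E$ and $A_{O(n)}\simeq\mathcal E^{\mathbb Z/2}$ over $\mathbb Q$ on $\mathrm{Tree}_+$. Both diagrams are formal on the full subcategory of trees having a vertex with at least two inputs.*

The failure for $SO(n)$ can be checked at once. Graft two binary corollas along an edge $\eta$ to get a tree $T$. An Euler cocycle in $A_G(\eta)$ has primitives $a$ and $a'$ on the two corollas. The class $[a-a']\in H^{n-1}(A_G(T))$ is independent of choices, because $H^{n-1}(BSO(n-1))=0$. It is therefore preserved by equivalences of diagrams. It is nonzero, since on the fibre $S^{n-1}\times S^{n-1}$ it restricts to a difference of generators of the two factors. In a diagram with zero differential, however, one could take $a=a'=0$.

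The error in [BCH] is in Proposition 6.1. The map from the cohomology of $\mathcal E$ to $\mathcal E$ constructed there is not natural for the inclusion of $\eta$ in a binary corolla. One composite sends $e$ to $0$, and the other sends it to the nonzero coboundary $e$.

### Previous work and what is new

Non-equivariant formality is due to Tamarkin [Ta] for $n=2$, to Kontsevich [Ko] and Lambrechts–Volić [LV] over $\mathbb R$, and to Fresse–Willwacher [FW] over $\mathbb Q$. We know of two approaches to the equivariant problem for $n\ge3$.

* The argument of [BCH], building on [Pe, BH], obtains weights from the Grothendieck–Teichmüller group. It uses rational even associators, Fresse's computation of the homotopy automorphisms of the rationalized $\mathcal D_2$, a pro-unipotent additivity theorem for configuration categories, and purity for filtered $\infty$-functors. The diagram $\mathcal E$ already occurs there, as a page of a spectral sequence.
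* Khoroshkin and Willwacher [KW] compute a real model of the $SO(n)$-action, without nullary operations. They use graph complexes, configuration space integrals of semi-algebraic forms, and an inductive localization argument. Their formality and non-formality results for the one-coloured framed operad concern a different diagram.

Theorem B and the proofs of Theorems A and C are new. We obtain the weights by covering configuration space with products of hyperplane complements and counting factors $d\log z$. A linear averaging argument then passes from $\mathbb C$ to $\mathbb Q$ and from the maximal torus to $G$ in one step. We use no associators, additivity, graph complexes, configuration space integrals or $\infty$-categories, and we do not assume the formality of any $\mathcal D_n$. Sections 2–4 contain the whole proof of Theorem A. We do not discuss the relative theorem of [BCH].

Several ingredients have antecedents. Lemma 1 is an infinitesimal form of Sullivan's criterion [Su, §12]; compare [Ka]. Lemma 2 gives a version for diagrams of the module-retract principle of [MSZ]; see also [Em]. Logarithmic forms and their regularized restrictions are developed in [DPP1], and logarithmic methods are applied to $\mathcal D_2$ in [Va, DPP2], following a suggestion of Beilinson. A polysimplicial model like that of Section 4 is used for coherent cohomology in [FGY]. We prove what we need of these ideas.

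### Classical inputs

Write $m=\lfloor n/2\rfloor$, and let $\mathbb T=(S^1)^m\subset SO(n)$ be the standard maximal torus. The symbol $\Omega$ denotes complex-valued smooth forms. Besides Čech–de Rham theory and the description of the Fulton–MacPherson spaces recalled in Section 3, Theorem A uses the following facts.

1. **Brieskorn [Br].** Let $l_i$ be finitely many nonzero linear forms on a complex vector space. The $\mathbb C$-algebra generated by the forms $d\log l_i$ maps isomorphically to the cohomology of $\{\prod l_i\ne0\}$.
2. **Arnold, Cohen [Co].** For $n\ge2$, the ring $H^*(\mathrm{Conf}_k(\mathbb R^n))$ is generated by the pullbacks $\omega_{ab}$ of a generator of $H^{n-1}(\mathbb R^n\setminus0)$ along the maps $x_a-x_b$.
3. **Cartan, de Rham [GS; FHT, §11].** Let $X$ be a compact $\mathbb T$-manifold, possibly with corners, and let $\iota_j$ be contraction with the $j$th rotation field. The cdga $\Omega(X)^{\mathbb T}[u_1,\dots,u_m]$, with $|u_j|=2$ and differential $d-\sum u_j\iota_j$, is equivalent to $A_{pl}(X_{h\mathbb T})\otimes\mathbb C$, naturally in $X$. The zigzag consists of the Chern–Weil map of a fixed universal connection and the de Rham comparison through smooth simplices.
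4. **Borel [Hs, III.1].** Let $G=O(n)$ or $SO(n)$ and $W=N_G(\mathbb T)/\mathbb T$. Form both Borel constructions with $EG$. Then $A_{pl}(X_{hG})\to A_{pl}(X_{h\mathbb T})^W$ is a quasi-isomorphism.
5. **[BG; Hi, 11.6.1].** Diagrams of non-negatively graded rational cdgas form a model category. Its weak equivalences are the objectwise quasi-isomorphisms, and its fibrations are the objectwise surjections.

## 2. Two algebraic lemmas

Here a *diagram* is a functor from a fixed small category to rational cdgas. No finiteness is assumed, so cdgas over $\mathbb C$ are allowed.

A *derivation* of a diagram is natural, has degree zero and commutes with $d$. A *weighting* is a natural decomposition into subcomplexes $A=\bigoplus_{k\ge0}A_k$ with $A_kA_l\subset A_{k+l}$. It is *pure* if $H^i(A_k)=0$ for $i\ne k$. Every weighting gives a derivation, equal to $k$ on $A_k$.

**Lemma 1.**

*(a) A diagram with a pure weighting is formal.*

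*(b) Let $\delta$ be a derivation of $A$ that is diagonalizable on $H(A)$, with eigenvalues in $\mathbb Z_{\geq0}$. Then there are a weighted diagram $\tilde A$ and a quasi-isomorphism $\tilde A\to A$ identifying $H(\tilde A_k)$ with the $k$-eigenspace.*

*In particular, if $\delta$ acts on each $H^i(A)$ by $i$, then $A$ is formal.*

*Proof.* (a) Let $\tau_{\le k}A_k$ be spanned by the elements of $A_k$ of degree less than $k$ and its cocycles of degree $k$. Then
$$A\longleftarrow\bigoplus_k\tau_{\le k}A_k\longrightarrow\bigoplus_kH^k(A_k)=H(A)$$
are natural multiplicative quasi-isomorphisms.

(b) Take variables $w,t$ of degree $0$ and $\xi$ of degree $1$, and set
$$\tilde A=\Big(A[w,t]\otimes\Lambda(\xi),\ \ d+\xi\,(\delta-w\partial_w+\partial_t)\Big).$$
The weight is the exponent of $w$. The map to $A$ sets $w=1$ and $t=\xi=0$.

Up to a shift, $\tilde A_k$ is the cone of $\delta-k+\partial_t$ on $A[t]$. Let $V\subset H(A)$ be the $j$-eigenspace. On $V[t]$ this operator is $j-k+\partial_t$. It is bijective if $j\ne k$, and surjective with kernel $V$ if $j=k$. The long exact sequence gives the claim. ∎

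**Lemma 2.** *Let $i:A\to A'$ be a map of diagrams, and let $r:A'\to A$ be a natural map of dg $A$-modules. Suppose that $A'$ is equivalent to a diagram with a derivation, and let $\partial$ be the resulting operator on $H(A')$. If $q:Q\to A$ is a quasi-isomorphism with $Q$ cofibrant, then $Q$ has a derivation inducing $r\partial i$ on $H(Q)=H(A)$.*

*Proof.* Write $X[\epsilon]=X\otimes\mathbb Q[\epsilon]/(\epsilon^2)$. This functor preserves quasi-isomorphisms. Derivations of $X$ are the same as sections of the fibration $X[\epsilon]\to X$. Since $Q$ is cofibrant and all objects are fibrant, homotopy lifting gives:

$(*)$ Any lift of a map $Q\to X$ to $X[\epsilon]$ in the homotopy category is represented by a strict lift.

By hypothesis, $A'[\epsilon]\to A'$ has a section in the homotopy category inducing $1+\epsilon\partial$. By $(*)$ we obtain a map $iq+\epsilon\delta':Q\to A'[\epsilon]$, where $\delta'$ induces $\partial iq$. Since $r$ is $A$-linear, $r\delta'$ satisfies the Leibniz rule along $q$. Hence
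$$q+\epsilon\,r\delta':Q\to A[\epsilon]$$
is a map of diagrams. Compose it with the inverse of $q[\epsilon]$ in the homotopy category. This gives a section of $Q[\epsilon]\to Q$, which $(*)$ makes strict. ∎

## 3. Logarithmic forms on the Fulton–MacPherson operad

From now on $n\ge2$. Map $\mathrm{Conf}_k(\mathbb R^n)$ to a product of spheres and intervals by the directions and ratios
$$\theta_{ab}=\frac{x_a-x_b}{|x_a-x_b|},\qquad\frac{|x_a-x_b|}{|x_a-x_b|+|x_a-x_c|}.$$
The closure of the image is $\mathrm{FM}(k)$, a point if $k\le1$. We use these standard facts [Si; LV, Ch. 5].

* $\mathrm{FM}(k)$ is a compact smooth submanifold with corners. Its interior is $\mathrm{Conf}_k(\mathbb R^n)$ modulo translations and positive dilations.
* It has box-shaped charts whose boundary coordinates $t_i\ge0$ are the relative sizes of nested clusters. Up to positive smooth factors, every quotient of two distances is a Laurent monomial in the $t_i$, and every $t_i$ is such a quotient.
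* Infinitesimal insertion of configurations makes $\mathrm{FM}$ an $O(n)$-operad with smooth structure maps.

The next lemma is well known (see [Sa]). We include a proof that covers the group action and arity zero.

**Lemma 3.** *$\mathcal D_n$ and $\mathrm{FM}$ are joined by $O(n)$-equivariant weak equivalences of operads.*

*Proof.* Write $c_a,r_a$ for the centres and radii of the disks. Let $P(k)\subset\mathcal D_n(k)\times\mathrm{FM}(k)$ be the open set of points $((c,r),y)$ with
$$\langle\theta_{ab}(y),c_a-c_b\rangle>r_a+r_b\qquad(a\ne b).$$
This says that $\langle\theta_{ab},-\rangle$ is strictly larger on disk $a$ than on disk $b$. The condition passes to smaller disks, so $P$ is an invariant suboperad.

Pushing compact sets inward shows that $P(k)$ is weakly equivalent to its part where $y$ is interior. There the inequalities are convex conditions on a configuration $y$, and they also hold for $y=c$. Moving the normalized representative of $y$ linearly to $c$ retracts this part onto a copy of the space of configurations of disjoint closed disks. That space maps by homotopy equivalences to $\mathcal D_n(k)$ and, by taking centres, to $\mathrm{FM}(k)$. So both projections from $P$ are weak equivalences. ∎

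We therefore compute $A_G$ using $\mathrm{FM}$.

Put $C(T)=\prod_v\mathrm{Conf}_{\operatorname{in}v}(\mathbb R^n)$. A point of $C(T)$ consists of a vector $x_a$ for each non-root edge $a$. The map $C(T)\to\mathrm{FM}(T)$ is a homotopy equivalence, and it embeds $\Omega(\mathrm{FM}(T))$ in $\Omega(C(T))$. A *pair* of $T$ is an ordered pair $\alpha=(a,b)$ of distinct inputs of one vertex. Write
$$x_\alpha=x_a-x_b,\qquad\theta_\alpha=x_\alpha/|x_\alpha|,\qquad\ell_\alpha=\log|x_\alpha|.$$

A morphism $f:S\to T$ sends the edges of a pair $\alpha$ to incomparable edges. Their paths to the root first meet at a vertex, which they enter through a pair $f(\alpha)$. This rule is functorial. For $\lambda>0$ and $x\in C(T)$, put
$$\gamma_\lambda(x)_a=\sum_b\lambda^{h(b)}x_b .$$
Here $b$ runs over the non-root edges on the path from $f(a)$, inclusive, to the root, and the height $h(b)$ is the number of vertices below $b$. If $h$ is the height of the edges of $f(\alpha)$, then
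$$\gamma_\lambda(x)_\alpha=\lambda^{h}\big(x_{f(\alpha)}+O(\lambda)\big),\tag{1}$$
with an error term polynomial in $\lambda$ and $x$.

So, locally on $C(T)$, the map $\gamma_\lambda$ takes values in $C(S)$ for small $\lambda$. By (1), its directions and ratios extend smoothly to $\lambda=0$. Their values there are those of infinitesimal insertion, that is, of the structure map $\mathrm{FM}(T)\to\mathrm{FM}(S)$.

Let $L(T)\subset\Omega(C(T))$ be the sub-cdga generated by $\Omega(\mathrm{FM}(T))$ and the functions $\ell_\alpha$.

**Lemma 4.** *The rule $f_*\ell_\alpha=\ell_{f(\alpha)}$ extends the diagram $\Omega(\mathrm{FM})$ to a diagram $L$. We have $f_*\beta=\lim_{\lambda\to0}\gamma_\lambda^*\beta$ whenever this limit exists. The inclusion $\Omega(\mathrm{FM})\to L$ is a quasi-isomorphism.*

*Proof.* By (1), $\gamma_\lambda^*\ell_\alpha=h\log\lambda+\ell_{f(\alpha)}+O(\lambda)$. So any polynomial expression $\beta$ in the generators gives a finite expansion
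$$\gamma_\lambda^*\beta=\sum_j(\log\lambda)^j\beta_j+o(1),$$
in which $\beta_0$ is the proposed value of $f_*\beta$. A polynomial in $\log\lambda$ that tends to zero is zero. Hence $\beta_0$ depends only on the form $\beta$, and it equals the limit if there is one. Functoriality and compatibility with $d$ are clear on generators.

For the last claim, define $L$ in the same way over open subsets of $\mathrm{FM}(T)$ and sheafify. The resulting sheaves are modules over the smooth functions, so they are fine. By a finite partition of unity, their global sections form $L(T)$. It therefore suffices to prove the Poincaré lemma in a box $U$.

Choose one function $y_v=\ell_\alpha$ at each vertex with at least two inputs. These are independent coordinates along the dilation orbits. By the description of the charts, our algebra over $U$ is
$$\Omega(U)[\log t_i,\,d\log t_i]\otimes\mathbb C[y_v,dy_v].$$
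The second factor has cohomology $\mathbb C$.

For the first factor, write $U=[0,\varepsilon)\times U'$ with first coordinate $t$. We claim that $t\partial_t$ is surjective on $C^\infty(U)[\log t_i]$, with kernel the corresponding algebra of $U'$. Write a smooth function as $g=g_0+tg_1$, where $g_0=g|_{t=0}$, and put $g_2=\int_0^tg_1\,dt$. Then
$$t\partial_t\Big(\frac{g_0\log^{j+1}t}{j+1}+g_2\log^jt\Big)=g\log^jt+jg_2\log^{j-1}t.$$
Surjectivity follows by induction on $j$, the other logarithms being constants for $t\partial_t$. An element independent of $t$ equals the constant term of its expansion as $t\to0$, which identifies the kernel.

The logarithmic complex of $U$ is, up to a shift, the cone of $t\partial_t$ on the forms not involving $d\log t$. By the claim it is quasi-isomorphic to the logarithmic complex of $U'$. Removing the boundary coordinates one at a time leaves the ordinary Poincaré lemma. ∎

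Rotations fix the $\ell_\alpha$. Hence the $\mathbb T$-action and the contractions $\iota_j$ preserve $L$ and commute with $f_*$. Averaging over $\mathbb T$ also preserves $L$.

## 4. A weighted model and the proof of Theorem A

Write $\mathbb R^n=\mathbb C^m$ or $\mathbb R\times\mathbb C^m$. Let $z^1,\dots,z^m$ be the complex coordinates, and let $z^0$ be the real coordinate if $n$ is odd. Let $\Delta$ be the simplex with one vertex for each coordinate, so that $\dim\Delta+m=n-1$.

For each pair $\alpha$, the sets $\{z^j(x_\alpha)\ne0\}$ cover $C(T)$. To use all these covers at once, consider the polytope $\prod_\alpha\Delta$, with barycentric coordinates $s_\alpha^j$. A face $\sigma$ is a family of nonempty sets $\sigma_\alpha$ of indices. Put
$$U_\sigma=\{x:\ z^j(x_\alpha)\ne0\text{ for all }\alpha\text{ and all }j\in\sigma_\alpha\}\subset C(T).$$
Let $O_\sigma\subset\Omega(U_\sigma)$ be the $\mathbb C$-algebra generated by the closed forms
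$$d\log z^j(x_\alpha)\quad(0\ne j\in\sigma_\alpha),\qquad\operatorname{sign}z^0(x_\alpha)\quad(0\in\sigma_\alpha).$$

The space $U_\sigma$ is a product of $m$ complex hyperplane complements and, for odd $n$, one real hyperplane complement. The components of the real factor are convex and are distinguished by the signs. By Brieskorn and Künneth, $O_\sigma\to\Omega(U_\sigma)$ is a quasi-isomorphism.

For $M_\sigma=O_\sigma$ or $\Omega(U_\sigma)$, form the Thom–Whitney cdga
$$\operatorname{Tot}M=\Big\{(\beta_\sigma)\in\prod_\sigma\Omega_{\rm poly}(\sigma)\otimes M_\sigma:\ \ \beta_\sigma|_\tau=\beta_\tau|_{U_\sigma}\text{ for }\tau\subset\sigma\Big\}.$$
Integration over faces is a quasi-isomorphism from $\operatorname{Tot}M$ to the iterated Čech complex $\bigoplus_\sigma M_\sigma[-\dim\sigma]$; compare [Na]. Indeed, filtering by the dimension of faces reduces this to the polynomial de Rham theorem for $(\sigma,\partial\sigma)$.

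Define $B(T)=\operatorname{Tot}O$. We obtain quasi-isomorphisms
$$B(T)\longrightarrow\operatorname{Tot}\Omega(U_\bullet)\longleftarrow\Omega(C(T)),\tag{2}$$
the second by Mayer–Vietoris, applied once for each pair.

Give each $d\log z^j(x_\alpha)$ weight $2$, and give the signs, the $s^j_\alpha$ and the $ds_\alpha^j$ weight $0$. This defines a weighting of $B(T)$: the weight is twice the form degree in $O_\sigma$, and $O_\sigma$ has zero differential.

For $f:S\to T$, define $f_*:B(S)\to B(T)$ by replacing $\alpha$ with $f(\alpha)$ in every generator. Precisely, $(f_*\beta)_\sigma$ is obtained in this way from $\beta_{f^*\sigma}$, where $(f^*\sigma)_\alpha=\sigma_{f(\alpha)}$. The substitution respects the relations in $O_{f^*\sigma}$, because by (1) it equals $\lim\gamma_\lambda^*$ there. Thus $B$ is a weighted diagram.

Contraction in $O_\sigma$ gives natural operators $\iota_j$ on $B$, with $\iota_j\,d\log z^k(x_\alpha)=\sqrt{-1}\,\delta_{jk}$. They anticommute with $d$ and lower the weight by $2$.

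**Lemma 5.**

*(a) There is a natural quasi-isomorphism $\mathrm{ev}:B\to L$ that lands in $L^{\mathbb T}$ and commutes with the $\iota_j$.*

*(b) The algebra $H(B(T))$ is generated by classes of degree $n-1$ and weight $2m$.*

*Proof.* (a) Choose a $\mathbb T$-invariant partition of unity $(\rho^j)$ on $S^{n-1}$ with $\operatorname{supp}\rho^j\subset\{z^j\ne0\}$. The map $\mathrm{ev}$ is the substitution $s_\alpha^j=\rho^j(\theta_\alpha)$.

In detail, let $V_\sigma\subset\mathrm{FM}(T)$ be the open set where, for all $\alpha$,
$$z^j(\theta_\alpha)\ne0\ \text{ for }j\in\sigma_\alpha,\qquad\theta_\alpha\notin\operatorname{supp}\rho^j\ \text{ for }j\notin\sigma_\alpha.$$
These sets cover $\mathrm{FM}(T)$. Over $V_\sigma$, make the substitution in $\beta_\sigma$. Over $V_\sigma\cap V_\tau$, both results agree with the one obtained from $\beta_{\sigma\cap\tau}$. This defines a cdga map $\operatorname{Tot}\Omega(U_\bullet)\to\Omega(C(T))$, left inverse to the second map in (2). Hence $\mathrm{ev}:B(T)\to\Omega(C(T))$ is a quasi-isomorphism.

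On $V_\sigma$ the signs that occur are locally constant, and
$$d\log z^j(x_\alpha)=d\ell_\alpha+d\log z^j(\theta_\alpha),$$
where the last term is smooth on $V_\sigma$. So $\mathrm{ev}$ lands in $L(T)$. By Lemma 4, $L(T)\to\Omega(C(T))$ is a quasi-isomorphism, and therefore so is $B(T)\to L(T)$.

By (1), $\gamma_\lambda^*\mathrm{ev}(\beta)$ tends to $\mathrm{ev}(f_*\beta)$, which proves naturality. The remaining assertions hold because the $\rho^j$ and the generators of $O_\sigma$ are invariant.

(b) Apply the same construction to $\mathbb R^n\setminus0$, with the single simplex $\Delta$. The resulting algebra has top degree $\dim\Delta+m=n-1$. An element of that degree contains all $m$ factors $d\log z^j$, so it has weight $2m$. Take a cocycle representing the generator of $H^{n-1}(\mathbb R^n\setminus0)$ and pull it back along $(s_\alpha,x_\alpha)$. This represents $\omega_\alpha$ in weight $2m$. These classes generate, by Arnold–Cohen. ∎

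**Proposition 6.** *Let $G=O(n)$ or $SO(n)$, and let $Q\to A_G$ be a quasi-isomorphism from a cofibrant diagram on $\mathrm{Tree}_+$. Then $Q$ has a derivation acting on $H^i(Q(\emptyset))$ by $i$. If $n$ is odd, it acts on $H^i(Q(T))$ by $i$ for every $T$.*

*Proof.* Adjoin $u=(u_1,\dots,u_m)$ and use the differential $d-\sum u_j\iota_j$. We obtain maps of diagrams
$$B[u]\longrightarrow L^{\mathbb T}[u]\longleftarrow\Omega(\mathrm{FM})^{\mathbb T}[u].$$
The map $H(L^{\mathbb T})\to H(L)$ is injective by averaging and surjective by Lemma 5(a). Invariant forms also compute the cohomology of $\mathrm{FM}(T)$. So both displayed maps are quasi-isomorphisms modulo $u$. The filtration by powers of $u$ is finite in each degree, so they are quasi-isomorphisms. By Cartan's theorem,
$$A_{\mathbb T}\otimes\mathbb C\simeq B[u].$$

Give each $u_j$ weight $2$. Then $B[u]$ is a weighted diagram, and its value $\mathbb C[u]$ at $\emptyset$ is pure. If $n$ is odd, then $n-1=2m$, so weight equals degree on $H(B)[u]$ by Lemma 5(b). The same filtration then shows that all of $B[u]$ is pure.

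Choose a $\mathbb Q$-linear map $\phi:\mathbb C\to\mathbb Q$ with $\phi(1)=1$. The inclusion $A_{\mathbb T}^W\to A_{\mathbb T}\otimes\mathbb C$ has the natural module retraction
$$r(a\otimes c)=\frac{\phi(c)}{|W|}\sum_{g\in W}g\cdot a.$$
Apply Lemma 2 to this retraction, the weight derivation of $B[u]$, and the quasi-isomorphism $Q\to A_G\to A_{\mathbb T}^W$. Wherever $B[u]$ is pure, $\partial$ is multiplication by the degree, and hence so is $r\partial i$. ∎

**Proof of Theorem A.** Take a cofibrant replacement $Q$ of $A_G$. By Proposition 6 and Lemma 1, $Q$ is formal. ∎

*Remark.* Omit $u$ and $W$, and rescale the derivation by $(n-1)/(2m)$. The same argument then proves the non-equivariant rational formality of $\mathcal D_n$ for every $n\ge2$.

## 5. Proof of Theorem B

Let $n=2m$. The Pontryagin class $p_m\in H^{2n}(BG;\mathbb Q)$ is nonzero. It vanishes in $H_G^*(S^{n-1})$, which is the cohomology of $BO(n-1)$ or $BSO(n-1)$. It therefore vanishes in $H(A_G(T))$ whenever $T$ has a pair $\alpha$, because $\theta_\alpha:\mathrm{FM}(T)\to S^{n-1}$ is equivariant.

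Let $(T_j)_{j\in J}$ be a diagram of such trees, indexed by a finite poset, with compatible maps $\eta\to T_j$. Consider the following property of a diagram $A$ of complexes:

> Every class in $H(A(\eta))$ that vanishes in each $H(A(T_j))$ also vanishes in $H(\operatorname{holim}_JA(T_j))$.

This property is invariant under equivalence. It holds if $A$ has zero differential, since such a class is then already zero in the strict limit. For $A=A_G$, the homotopy limit computes $H_G^*(Z)$, where
$$Z=\operatorname{hocolim}_{J^{\rm op}}\mathrm{FM}(T_j).$$
So formality would force $p_m$ to vanish in $H^{2n}_G(Z)$.

We will construct a diagram with $Z\simeq S^{3n-1}$. Then $H^i(BG)\to H_G^i(Z)$ is injective for $i\le3n-1$. Since $2n\le3n-1$, this rules out formality.

Let $J_0$ consist of the ternary corolla $Y_3$, the three binary trees $T_1,T_2,T_3$ on its three leaves, and three binary corollas $Y^{(i)}$. Its arrows are
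$$Y_3\longrightarrow T_i\longleftarrow Y^{(i)}\qquad(i=1,2,3),$$
the inner face map and the inclusion of the root vertex. They preserve roots. On spaces they induce
$$\mathrm{FM}(3)\longleftarrow S^{n-1}\times S^{n-1}\longrightarrow S^{n-1}.$$
The left map includes one of the three boundary components. The right map forgets the direction between the two colliding points.

The boundary inclusion is a cofibration. So the homotopy colimit $Z_0$ over $J_0^{\rm op}$ is equivalent to the quotient of $\mathrm{FM}(3)$ that forgets these directions. This quotient is the space of triples of points, not all equal, modulo translations and dilations. Hence $Z_0\simeq S^{2n-1}$.

For a tree $S$, let $S^+$ be obtained by grafting the root of $S$ onto the first leaf of a binary corolla. The inclusion $S\to S^+$ is natural for root-preserving maps, and $\mathrm{FM}(S^+)=\mathrm{FM}(S)\times S^{n-1}$. Adjoin $\eta$ to $J_0$ as an initial object, mapping to the roots, and put
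$$J=\big((J_0\cup\{\eta\})\times\{0<1\}\big)\setminus\{(\eta,0)\},\qquad(S,0)\mapsto S,\quad(S,1)\mapsto S^+.$$
Each of these trees has a pair and has no nullary vertex. The deleted object supplies the compatible maps from $\eta$.

The nerve of $J$ is the union of the nerves of $J_0\times\{0<1\}$ and $(J_0\cup\{\eta\})\times\{1\}$, which meet in that of $J_0\times\{1\}$. Thus $Z$ is the homotopy pushout of the projections
$$Z_0\longleftarrow Z_0\times S^{n-1}\longrightarrow S^{n-1}.$$
This is the join $S^{2n-1}*S^{n-1}=S^{3n-1}$. ∎

## 6. Proof of Theorem C

Let $n=2m$. Form $A=A_{SO(n)}$ using $EO(n)$, so that $\mathbb Z/2$ acts on $A$ with invariants $A_{O(n)}$. It suffices to construct a $\mathbb Z/2$-equivariant equivalence $A\simeq\mathcal E$.

**A filtered model with a derivation.** Let $V$ be the span of $p_1,\dots,p_{m-1},e$. Choosing cocycles equivariantly for $V$ gives a quasi-isomorphism $R\to A(\emptyset)$. The constant diagram $R$ is cofibrant, because $\emptyset$ is initial. By the small object argument, attach free $\mathbb Z/2$-orbits of cells at objects of $\mathrm{Tree}$ to obtain an equivariant quasi-isomorphism $Q\to A$. Then $Q$ is cofibrant. Since no tree maps to $\emptyset$, we still have $Q(\emptyset)=R$.

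Proposition 6 gives a derivation $\delta$ of $Q$ that acts on $R$ by the degree. After averaging, it commutes with $\mathbb Z/2$.

Let $\bar V$ be a copy of $V$ with degrees lowered by one, and put
$$M=R\otimes\Lambda(\bar V)\otimes Q,\qquad d\bar v=v\otimes1\otimes1-1\otimes1\otimes v.$$
The map $M\to Q$ that kills $\bar V$ and multiplies the outer factors is a quasi-isomorphism. Extend $\delta$ to $M$ by the degree on $R$ and by $\delta\bar v=|v|\bar v$. Filter $M$ by
$$F^qM=R^{\ge q}\otimes\Lambda(\bar V)\otimes Q.$$

**Its spectral sequence.** The quotient $M/F^1M$ is the Koszul complex computing $\mathbb Q\otimes_R^{\mathbf L}Q$. The base $BSO(n)$ is simply connected and of finite type. So, by Eilenberg–Moore [FHT, §§7, 15], restriction to the fibre is a quasi-isomorphism $M/F^1M\to A_{pl}(\mathrm{FM})$. Thus
$$E_1=R\otimes H^*(\mathrm{FM}).$$
For degree reasons the differentials before $d_n$ vanish on the generators, so $E_n=E_1$.

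For the binary corolla, $d_n\omega$ spans the kernel of $H^n(BSO(n))\to H^n(BSO(n-1))$. Normalize $\omega$ so that $d_n\omega=e$. Since $d_n$ commutes with $\delta$ and with the involution, we get $\delta\omega=n\omega$, and the involution sends $\omega$ to $-\omega$.

The same formulas hold for every $\omega_\alpha$. Indeed, capping all leaves of $T$ with nullary vertices does not change $\mathrm{FM}(T)$, and every pair of the capped tree is the image of a pair of the binary corolla. Hence $(E_n,d_n)=\mathcal E$ equivariantly, and $\delta$ acts on $R^q\otimes H^{j(n-1)}$ by $q+jn$.

Replace $M$ by the diagram $\tilde M$ constructed in Lemma 1(b), with the induced filtration. The proof of that lemma, applied to each $\operatorname{gr}_F^qM$, shows that $\tilde M\to M$ is an isomorphism on $E_1$. It is therefore a quasi-isomorphism, as the filtrations are finite in each degree. So we may assume that $M$ is weighted, with $R^q\otimes H^{j(n-1)}\subset E_n$ in weight $q+jn$. In total degree $i$ and weight $k$, the page $E_n$ is then concentrated in filtration
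$$q=ni-(n-1)k.\tag{3}$$

**Truncation.** We use Deligne's décalage [De, §1.3]. Write $Z_r^q=\{a\in F^q:da\in F^{q+r}\}$. For $c\in\mathbb Z$, define a subcomplex $N^c\subset M$ by taking $Z_n^q$ in degree $i$ and weight $k$, where $q=c+ni-(n-1)k$. This filtration is multiplicative, and it is finite in each degree and weight. There are canonical surjections, compatible with the differentials,
$$N^c/N^{c+1}=Z_n^q/Z_n^{q+1}\longrightarrow Z_n^q\big/\big(Z_{n-1}^{q+1}+dZ_{n-1}^{q-n+1}\big)=E_n^q.$$

Their kernel is acyclic. Indeed, suppose that $b+db'$ is a cocycle in the kernel, with $b\in Z_{n-1}^{q+1}$ and $b'\in Z_{n-1}^{q-n+1}$. Then $db\in F^{q+n+1}$, so $b\in Z_n^{q+1}$. The cocycle is therefore the boundary of $b'$, which also lies in the kernel.

By (3), the target is $\mathcal E$ for $c=0$ and zero otherwise. Hence
$$M\longleftarrow N^0\longrightarrow\mathcal E$$
are natural equivariant quasi-isomorphisms of cdgas. This proves the first assertion.

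For the last assertion, write $d=e\kappa$, where $\kappa$ is the odd derivation of $H^*(\mathrm{FM}(T))$ with $\kappa\omega_\alpha=1$. If $T$ has a pair $\alpha$, multiplication by $\omega_\alpha$ is a contracting homotopy for $\kappa$. So $\ker\kappa=\operatorname{im}\kappa$, and the inclusion used in [BCH],
$$\mathbb Q[p_1,\dots,p_{m-1}]\otimes\ker\kappa\longrightarrow\mathcal E(T),$$
is an equivariant quasi-isomorphism, natural on such trees. Its source has zero differential. ∎

## References

- [BCH] P. Boavida de Brito, J. Cirici, G. Horel, *Equivariant formality of the little disks operad*, arXiv:2501.03726.
- [BG] A. Bousfield, V. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. AMS 179 (1976).
- [BH] P. Boavida de Brito, G. Horel, *On the formality of the little disks operad in positive characteristic*, J. London Math. Soc. 104 (2021).
- [Br] E. Brieskorn, *Sur les groupes de tresses*, Séminaire Bourbaki 401, Lecture Notes in Math. 317 (1973).
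- [Co] F. Cohen, *The homology of $C_{n+1}$-spaces, $n\ge0$*, Lecture Notes in Math. 533 (1976).
- [De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [DPP1] C. Dupont, E. Panzer, B. Pym, *Regularized integrals and manifolds with log corners*, arXiv:2312.17720.
- [DPP2] C. Dupont, E. Panzer, B. Pym, *Logarithmic morphisms, tangential basepoints, and little disks*, arXiv:2408.13108.
- [Em] C. Emprin, *Formality transmission*, arXiv:2610.39767.
- [FGY] L. Felder, Z. Gui, C. Young, *Higher chiral algebras in a polysimplicial model*, arXiv:2506.09728.
- [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
- [FW] B. Fresse, T. Willwacher, *The intrinsic formality of $E_n$-operads*, J. Eur. Math. Soc. 22 (2020).
- [GS] V. Guillemin, S. Sternberg, *Supersymmetry and Equivariant de Rham Theory*, Springer, 1999.
- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
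- [Hs] W.-Y. Hsiang, *Cohomology Theory of Topological Transformation Groups*, Springer, 1975.
- [Ka] D. Kaledin, *Some remarks on formality in families*, Moscow Math. J. 7 (2007).
- [Ko] M. Kontsevich, *Operads and motives in deformation quantization*, Lett. Math. Phys. 48 (1999).
- [KW] A. Khoroshkin, T. Willwacher, *Real models for the framed little $n$-disks operads*, J. Topology (2025), arXiv:1705.08108.
- [LV] P. Lambrechts, I. Volić, *Formality of the little $N$-disks operad*, Mem. AMS 230 (2014).
- [MSZ] A. Milivojević, J. Stelzig, L. Zoller, *Formality is preserved under domination*, arXiv:2306.12364.
- [Na] V. Navarro Aznar, *Sur la théorie de Hodge–Deligne*, Invent. Math. 90 (1987).
- [Pe] D. Petersen, *Minimal models, GT-action and formality of the little disk operad*, Selecta Math. 20 (2014).
- [Sa] P. Salvatore, *Configuration spaces with summable labels*, Progr. Math. 196 (2001).
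- [Si] D. Sinha, *Manifold-theoretic compactifications of configuration spaces*, Selecta Math. 10 (2004).
- [Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977).
- [Ta] D. Tamarkin, *Formality of chain operad of little discs*, Lett. Math. Phys. 66 (2003).
- [Va] D. Vaintrob, *Formality of little disks and algebraic geometry*, arXiv:2103.15054.
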